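\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\SL}{\mathop{\mathrm{SL}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}

\begin{document}

\title{On the optimal vanishing order of Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
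The vanishing order of a Jacobi form is the least power of $q$ in its Fourier expansion. We prove a valence inequality for holomorphic Jacobi forms of lattice index and give three applications. (1) For a lattice $L$ of rank $l$ and a fixed weight $k>l/2+2$, the largest vanishing order in index $L(m)$ has exact order of growth $m^{l/(l+2)}$. This determines the optimal exponent, which was left open by Li and Wang. (2) For all lattices of all ranks and all large weights, we determine the largest vanishing order in two consecutive weights up to a factor close to $2$. (3) The upper bounds also hold for congruences modulo any prime.
\end{abstract}

\maketitle

\section{Introduction}
By the valence formula, a nonzero modular form of weight $k$ on $\SL_2(\ZZ)$ vanishes at infinity to order at most $k/12$. In 1987 Sturm \cite{Stu87} proved the same bound modulo primes. For the Jacobi forms of weight $k$ and index $m$ studied by Eichler and Zagier \cite{EZ85}, the Taylor expansion in the elliptic variable gives the bound $(k+2m)/12$. Estimates of this kind control Fourier--Jacobi expansions. They were used by Aoki \cite{Aok00} and by Ibukiyama, Poor and Yuen \cite{IPY13} to bound dimensions of spaces of Siegel modular forms, and by Bruinier and Westerholt-Raum \cite{BR15} in their proof of Kudla's modularity conjecture. When the index is large compared with the weight, however, a bound linear in $m$ is far from the truth.

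Let $L$ be an even positive definite lattice of rank $l\geq 1$ with bilinear form $\latt{-,-}$, quadratic form $Q(x)=\latt{x,x}/2$ and dual lattice $L'$. We write $L(m)$ for the same group with the form $mQ$. A holomorphic Jacobi form of integral weight $k$ and index $L$ on $\SL_2(\ZZ)$ has an expansion
\begin{equation}\label{eq:Fourier}
\phi(\tau,\z)=\sum_{\ell\in L'}\ \sum_{n\geq Q(\ell)} f(n,\ell)q^n\zeta^\ell, \qquad q=e(\tau),\quad \zeta^\ell=e(\latt{\ell,\z}),
\end{equation}
where $e(t)=e^{2\pi it}$. These forms constitute a finite-dimensional space $J_{k,L}$, and $J_{k,A_1(m)}$ is the classical space $J_{k,m}$. The \textit{vanishing order} $\ord(\phi)$ is the least $n$ such that some $f(n,\ell)$ is nonzero. We define
$$
N(k,L)=\max\{\ord(\phi): 0\neq\phi\in J_{k,L}\},
$$
with $N(k,L)=-\infty$ if $J_{k,L}=0$. Thus a form in $J_{k,L}$ is determined by its coefficients with $n\leq N(k,L)$, and no smaller bound on $n$ is sufficient.

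In 2022 Aoki \cite{Aok22} improved the linear bound for classical Jacobi forms of large index. In 2025 Li and Wang \cite{LW25} proved further bounds, both for classical forms and for forms of lattice index. They observed that their method gives in principle an estimate $N(k,L(m))=O(m^{\alpha_L})$, with an exponent which tends to $1$ as the rank grows, and they left open the problem of finding the optimal exponent $\alpha_L$.

In this paper we solve this problem for every lattice. Following Gritsenko, Skoruppa and Zagier \cite{GSZ19}, we attach to $\phi$ its \textit{order function}
\begin{equation}\label{eq:omega}
\omega_\phi(x)=\min\{n+\latt{\ell,x}+Q(x): f(n,\ell)\neq 0\}.
\end{equation}
It is a continuous function on the torus $\TT_L=(L\otimes\RR)/L$, and $\omega_\phi(0)=\ord(\phi)$. Integrals over $\TT_L$ will always be taken with respect to the Haar measure of total mass one. Our starting point is that the valence formula survives for the mean value of this function, with no contribution from the index.

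\begin{theorem}[see Theorem \ref{th:valence} for a full version]\label{MTH1}
Every nonzero $\phi\in J_{k,L}$ satisfies
$$
\int_{\TT_L}\omega_\phi(x)\,dx\leq\frac{k}{12}.
$$
\end{theorem}

The proof restricts $\phi$ to torsion points. This construction goes back to \cite[Theorem 1.3]{EZ85}, and it was applied to vanishing orders in \cite{BR15, RR15}. Here we use all torsion points of a large prime order at once, and keep the order of vanishing at each of them.

If $\ord(\phi)$ is large, then holomorphy at infinity forces $\omega_\phi$ to be large on a ball around the origin. This leads to the upper bound in our first application. We put
$$
c_l=\frac{(2\pi)^{l/2}}{\Gamma(l/2+2)}, \qquad s_L=\min_{0\neq v\in L}Q(v), \qquad \varepsilon_L=\frac{12c_l\,(s_L/4)^{1+l/2}}{(l+1)\sqrt{\det L}}.
$$

\begin{theorem}\label{MTH2}
Let $L$ be an even positive definite lattice of rank $l$.
\begin{enumerate}
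\item If $0<k\leq\varepsilon_L m$, then
$$
N(k,L(m))\leq\left(\frac{(l+1)k\sqrt{\det L}}{12c_l}\right)^{\frac{2}{l+2}}m^{\frac{l}{l+2}}.
$$
\item As $m\to\infty$ we have, uniformly in $k>l/2+2$,
$$
N(k,L(m))\geq(1-o(1))\left(\frac{(k-l/2-1)\sqrt{\det L}}{12c_l}\right)^{\frac{2}{l+2}}m^{\frac{l}{l+2}}.
$$
\end{enumerate}
In particular, the optimal exponent is $\alpha_L=l/(l+2)$.
\end{theorem}

For large $k$ the ratio of the two bounds tends to $(l+1)^{2/(l+2)}$, which is less than $2$ and tends to $1$ as $l\to\infty$. We do not determine the precise constant between them. For classical Jacobi forms Part (1) reads
\begin{equation}\label{eq:classical}
\ord(\phi)\leq\tfrac14(k^2m)^{1/3}, \qquad 0\neq\phi\in J_{k,m},\quad 0<k\leq m,
\end{equation}
and equality holds for infinitely many pairs $(k,m)$ (see Example \ref{ex:sharp}).

The second application does not require the index to be a multiple of a fixed lattice. We write $t_+=\max(t,0)$ and define
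$$
\delta_L(x)=\min_{v\in L}Q(x-v), \qquad I_L(t)=\int_{\TT_L}\big(t-\delta_L(x)\big)_+\,dx.
$$
The function $I_L$ is an increasing bijection of $[0,\infty)$. Let $t_L(k)$ be the solution of $I_L(t)=k/12$.

\begin{theorem}\label{MTH3}
Let $L$ be any even positive definite lattice of rank $l$. Then $N(k,L)\leq 2t_L(k)$ for all $k>0$. If $k>l+27$, then
$$
\Big(1-\frac{l+27}{k}\Big)t_L(k)\leq\max\{N(k,L),N(k-1,L)\}\leq 2t_L(k).
$$
\end{theorem}

Two weights are needed in this statement, because for some lattices there are no Jacobi forms of odd weight. In Remark \ref{rem:minima} we express the size of $t_L(k)$ through the successive minima of $L$.

Finally we consider congruences. Richter and Westerholt-Raum \cite{RR15} proved Sturm bounds for Jacobi forms which are linear in the index. The following result gives bounds of the optimal order.

\begin{theorem}\label{MTH4}
Let $\p$ be a prime ideal of a number field $K$. Suppose that the Fourier coefficients of $\phi\in J_{k,L}$ are $\p$-integral elements of $K$, not all divisible by $\p$. Then $f(n,\ell)\not\equiv 0 \bmod \p$ for some pair $(n,\ell)$ with $n\leq 2t_L(k)$. For forms of index $L(m)$ with $0<k\leq\varepsilon_Lm$, the same holds with the bound of Theorem \ref{MTH2} (1).
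\end{theorem}

The valence inequality is established in Section \ref{sec:valence}. In Section \ref{sec:exponent} we combine it with a dimension count to prove Theorem \ref{MTH2}. Sections \ref{sec:uniform} and \ref{sec:Sturm} contain the proofs of Theorems \ref{MTH3} and \ref{MTH4}, respectively.

\section{The full version of Theorem \ref{MTH1} and its proof}\label{sec:valence}
\subsection{Jacobi forms and their order functions}
For a function $\phi$ on $\HH\times(L\otimes\CC)$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ we set
$$
(\phi|\gamma)(\tau,\z)=(c\tau+d)^{-k}e\Big(-\frac{cQ(\z)}{c\tau+d}\Big)\phi\Big(\gamma\tau,\frac{\z}{c\tau+d}\Big).
$$
Let $\Gamma$ be a finite-index subgroup of $\SL_2(\ZZ)$. A holomorphic function $\phi$ is a \textit{Jacobi form} of weight $k$ and index $L$ on $\Gamma$ if $\phi|\gamma=\phi$ for $\gamma\in\Gamma$, if
\begin{equation}\label{eq:elliptic}
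\phi(\tau,\z+u\tau+v)=e\big(-Q(u)\tau-\latt{u,\z}\big)\phi(\tau,\z), \qquad u,v\in L,
\end{equation}
and if every $\phi|\gamma$ with $\gamma\in\SL_2(\ZZ)$ has an expansion \eqref{eq:Fourier}, in which $n$ runs over rational numbers with bounded denominator. The order function of a nonzero form is again defined by \eqref{eq:omega}. We define $\delta_{L'}$ in the same way as $\delta_L$.

\begin{lemma}\label{lem:omega}
Let $\phi$ be a nonzero Jacobi form of index $L$ and let $N=\ord(\phi)$.
\begin{enumerate}
\item As $x$ runs over a bounded set, only finitely many pairs $(n,\ell)$ attain the minimum in \eqref{eq:omega}. The function $\omega_\phi$ is continuous and $L$-periodic.
\item $\omega_\phi(x)\geq\delta_{L'}(x)\geq 0$.
\item $\omega_\phi(x)\geq\big(\sqrt N-\sqrt{\delta_L(x)}\big)_+^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
$$
n+\latt{\ell,x}+Q(x)=\big(n-Q(\ell)\big)+Q(\ell+x),
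$$
and both summands are non-negative. This proves (2). It also shows that only finitely many pairs give a value below a given constant at some point of a given bounded set. Hence the minimum exists, and on bounded sets $\omega_\phi$ is the minimum of finitely many polynomials. By \eqref{eq:elliptic} we have $f(n+\latt{\ell,u}+Q(u),\ell+u)=f(n,\ell)$ for $u\in L$, which gives $\omega_\phi(x+u)=\omega_\phi(x)$. This proves (1).

To prove (3), we may assume by periodicity that $Q(x)=\delta_L(x)$. If $f(n,\ell)\neq0$, then $n\geq N$ and $|\latt{\ell,x}|\leq 2\sqrt{Q(\ell)Q(x)}\leq 2\sqrt{nQ(x)}$. Therefore
\[
n+\latt{\ell,x}+Q(x)\geq\big(\sqrt n-\sqrt{Q(x)}\big)^2\geq\big(\sqrt N-\sqrt{Q(x)}\big)_+^2. \qedhere
\]
\end{proof}

\subsection{Restriction to torsion points}
For $x,y\in L\otimes\RR$ we define a holomorphic function on $\HH$ by
$$
\phi_{x,y}(\tau)=e\big(\latt{x,x\tau+y}/2\big)\,\phi(\tau,x\tau+y).
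$$
It has the expansion
\begin{equation}\label{eq:restriction}
\phi_{x,y}(\tau)=e\big(\latt{x,y}/2\big)\sum_{n,\ell}f(n,\ell)\,e(\latt{\ell,y})\,q^{n+\latt{\ell,x}+Q(x)},
\end{equation}
so it vanishes at infinity to order at least $\omega_\phi(x)$.

\begin{lemma}\label{lem:transformation}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ and $u,v\in L$. Then
$$
\phi_{x,y}|_k\gamma=(\phi|\gamma)_{ax+cy,\,bx+dy}, \qquad
\phi_{x+u,y+v}=e\Big(\frac{\latt{x,v}-\latt{u,y}+\latt{u,v}}{2}\Big)\phi_{x,y}.
$$
\end{lemma}
\begin{proof}
Put $x'=ax+cy$, $y'=bx+dy$, $\z'=x'\tau+y'$ and $j=c\tau+d$. Then $x\gamma\tau+y=\z'/j$. Since $x=dx'-cy'$, we also have $x+c\z'=jx'$. It follows that
$$
j^{-k}\phi_{x,y}(\gamma\tau)=e\Big(\frac{\latt{x+c\z',\z'}}{2j}\Big)(\phi|\gamma)(\tau,\z')=(\phi|\gamma)_{x',y'}(\tau).
$$
For the second formula put $\z=x\tau+y$. By \eqref{eq:elliptic} the factor in question is $e(r)$, where
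\[
r=\tfrac12\latt{x+u,\z+u\tau+v}-Q(u)\tau-\latt{u,\z}-\tfrac12\latt{x,\z}=\tfrac12\big(\latt{x,v}-\latt{u,y}+\latt{u,v}\big). \qedhere
\]
\end{proof}

Let $p$ be a prime and $X_p=p^{-1}L/L$. For $x,y\in p^{-1}L$ the factor in the second formula is a $2p$-th root of unity. Thus $\phi_{x,y}^{2p}$ depends only on the classes of $x$ and $y$ in $X_p$.

\begin{lemma}\label{lem:nonzero}
Let $\phi$ be a nonzero Jacobi form of index $L$. There is a constant $C$ such that for every prime $p$ and every $x\in X_p$, the coefficient of $q^{\omega_\phi(x)}$ in $\phi_{x,y}$ vanishes for at most $Cp^{l-1}$ classes $y\in X_p$.
\end{lemma}
\begin{proof}
We choose the representative $x$ in a fixed bounded fundamental domain for $L$. By \eqref{eq:restriction}, the coefficient is a root of unity times
$$
P_x(y)=\sum f(n,\ell)\,e(\latt{\ell,y}),
$$
where the sum is over the pairs attaining the minimum in \eqref{eq:omega}. In such a pair $n$ is determined by $\ell$. Let $y_1,\dots,y_l$ be the coordinates of $y$ in a basis of $L$. Then $P_x$ is a nonzero Laurent polynomial in $e(y_1),\dots,e(y_l)$. By Lemma \ref{lem:omega} (1) only finitely many Laurent polynomials arise in this way. After multiplication by monomials they become polynomials whose degrees are at most some constant $C$. Over any field, a nonzero polynomial of degree at most $C$ in $l$ variables has at most $C|S|^{l-1}$ zeros in $S^l$ for every finite set $S$. We take for $S$ the set of $p$-th roots of unity.
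\end{proof}

\subsection{The valence inequality}
We can now prove Theorem \ref{MTH1} for all finite-index subgroups.

\begin{theorem}\label{th:valence}
Let $\Gamma$ be a subgroup of index $h$ in $\SL_2(\ZZ)$, and let $\phi$ be a nonzero Jacobi form of weight $k$ and index $L$ on $\Gamma$. Then
$$
\frac1h\sum_{\gamma\in\Gamma\backslash\SL_2(\ZZ)}\int_{\TT_L}\omega_{\phi|\gamma}(x)\,dx\leq\frac{k}{12}.
$$
\end{theorem}
\begin{proof}
We choose one constant $C$ in Lemma \ref{lem:nonzero} for all the forms $\phi|\gamma$, and a prime $p>C$. For $\gamma\in\Gamma\backslash\SL_2(\ZZ)$ and $x,y\in X_p$ we put $g_{\gamma,x,y}=(\phi|\gamma)_{x,y}^{2p}$. Let $\mathcal B$ be the set of triples $(\gamma,x,y)$ for which this function is not identically zero. By Lemma \ref{lem:transformation}, the action of $\sigma\in\SL_2(\ZZ)$ in weight $2pk$ replaces $\gamma$ by $\gamma\sigma$ and $(x,y)$ by $(x,y)\sigma$. It therefore permutes $\mathcal B$, and
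$$
F=\prod_{(\gamma,x,y)\in\mathcal B}g_{\gamma,x,y}
$$
is a nonzero holomorphic modular form of weight $2pk|\mathcal B|$ on $\SL_2(\ZZ)$. As $\mathcal B$ is nonempty, $k\geq0$. The classical valence formula and \eqref{eq:restriction} give
$$
\sum_{(\gamma,x,y)\in\mathcal B}\omega_{\phi|\gamma}(x)\leq\frac{\ord(F)}{2p}\leq\frac{k|\mathcal B|}{12}\leq\frac{khp^{2l}}{12}.
$$
Each pair $(\gamma,x)$ extends to at least $p^l-Cp^{l-1}$ triples in $\mathcal B$, and the order functions are non-negative. Hence
$$
\Big(1-\frac Cp\Big)\frac1h\sum_{\gamma}\frac{1}{p^l}\sum_{x\in X_p}\omega_{\phi|\gamma}(x)\leq\frac{k}{12}.
$$
The inner averages are Riemann sums of continuous functions, so the theorem follows as $p\to\infty$.
\end{proof}

We introduce the function
$$
H_L(t)=\int_{\TT_L}\big(\sqrt t-\sqrt{\delta_L(x)}\big)_+^2\,dx, \qquad t\geq0.
$$
It is strictly increasing, because $\{x:\delta_L(x)<t\}$ has positive measure for every $t>0$. Theorem \ref{MTH1} and Lemma \ref{lem:omega} (3) yield
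\begin{equation}\label{eq:key}
H_L\big(\ord(\phi)\big)\leq\frac{k}{12}, \qquad 0\neq\phi\in J_{k,L}.
\end{equation}
All our upper bounds will be deduced from this inequality.

\begin{remark}
For a form on a subgroup of index $h$, Theorem \ref{th:valence} gives \eqref{eq:key} with $hk$ in place of $k$. Thus the upper bounds in Theorems \ref{MTH2} and \ref{MTH3} hold with the same substitution, and the optimal exponent is $l/(l+2)$ on every finite-index subgroup.
\end{remark}

\section{A proof of Theorem \ref{MTH2}}\label{sec:exponent}
The lower bound comes from comparing the dimension of $J_{k,L}$ with the number of vanishing conditions. We begin with two lemmas that make this comparison.

Let $A=L'/L$ and $\kappa=k-l/2$. The theta decomposition identifies $J_{k,L}$ with the space of holomorphic modular forms of weight $\kappa$ for the dual Weil representation $\rho$ on $\CC[A]$ (see \cite[\S5]{EZ85} and \cite{Sko08}). The components of the form attached to $\phi$ are
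$$
h_\mu(\tau)=\sum_n f(n,\ell)q^{n-Q(\ell)}, \qquad \mu=\ell+L\in A,
$$
and they satisfy $h_{-\mu}=(-1)^kh_\mu$. The standard generators act by
\begin{equation}\label{eq:Weil}
\rho(T)e_\mu=e(-Q(\mu))e_\mu, \qquad \rho(S)e_\mu=\frac{e(l/8)}{\sqrt{|A|}}\sum_{\nu\in A}e(\latt{\mu,\nu})e_\nu.
\end{equation}
Let $W_k$ be the $(-1)^k$-eigenspace of the involution $\iota:e_\mu\mapsto e_{-\mu}$. Let $R_k$ be a set of representatives of $A/\{\pm1\}$, from which the elements with $2\mu=0$ are omitted if $k$ is odd. Then $w_k:=\dim W_k=|R_k|$.

For a unitary operator $X$ on $W_k$ with eigenvalues $e(\beta_j)$, $0\leq\beta_j<1$, we put $\alpha(X)=\sum_j\beta_j$. The operators $X_2=e(\kappa/4)\rho(S)$ and $X_3=(e(\kappa/6)\rho(ST))^{-1}$ satisfy $X_2^2=X_3^3=1$ on $W_k$. For $\kappa>2$ the dimension formula for vector-valued modular forms (see \cite[\S4]{Bor99} and \cite{Bru02}) states that
\begin{equation}\label{eq:dimension}
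\dim J_{k,L}=w_k+\frac{w_k\kappa}{12}-\alpha(X_2)-\alpha(X_3)-\sum_{\mu\in R_k}\{-Q(\mu)\},
\end{equation}
where $\{t\}$ is the fractional part of $t$.

For an integer $N\geq0$ let $J_{k,L}[N]$ be the space of forms with $f(n,\ell)=0$ for all $n<N$.

\begin{lemma}\label{lem:conditions}
The codimension of $J_{k,L}[N]$ in $J_{k,L}$ is at most $\sum_{\mu\in R_k}\big(N-\lceil\delta_L(\mu)\rceil\big)_+$.
\end{lemma}
\begin{proof}
If $n<N$ and $\ell$ lies in the class $\mu$, then $n-Q(\ell)<N-\delta_L(\mu)$. So it suffices to require that $h_\mu=O(q^{N-\delta_L(\mu)})$ for every $\mu\in R_k$. The possible exponents of $h_\mu$ are the numbers $n-\delta_L(\mu)$ with integers $n\geq\delta_L(\mu)$. Exactly $(N-\lceil\delta_L(\mu)\rceil)_+$ of them are less than $N-\delta_L(\mu)$.
\end{proof}

The next estimate is standard (compare \cite{Bru02}). We include a proof for the sake of the uniformity.

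\begin{lemma}\label{lem:dimension}
Let the rank $l$ be fixed. As $\det L\to\infty$ we have, uniformly in $k>l/2+2$,
$$
\dim J_{k,L}=(1+o(1))\frac{k-l/2-1}{24}\det L.
$$
\end{lemma}
\begin{proof}
For a nonzero integer $j$ let $G(j)=\sum_{\mu\in A}e(jQ(\mu))$. Since $A$ is generated by $l$ elements,
$$
|G(j)|^2=\sum_{\nu\in A}e(jQ(\nu))\sum_{\mu\in A}e(j\latt{\mu,\nu})\leq|A|\cdot\#\{\nu\in A:j\nu=0\}\leq|j|^l|A|.
$$
For the same reason $w_k=|A|/2+O(1)$. By Weyl's criterion the values $Q(\mu)$ become equidistributed modulo $1$ as $|A|=\det L\to\infty$. Hence the last sum in \eqref{eq:dimension} is $w_k/2+o(|A|)$.

By \eqref{eq:Weil}, the traces of $\rho(S)$, $\rho(S)\iota$, $\rho(ST)$ and $\rho(ST)\iota$ on $\CC[A]$ have absolute values of the form $|G(j)|/\sqrt{|A|}$ with $1\leq|j|\leq3$. Thus the traces of $X_2$, $X_3$ and $X_3^2=X_3^{-1}$ on $W_k$ are bounded. It follows that the eigenvalues of $X_2$ have multiplicities $w_k/2+O(1)$, and those of $X_3$ have multiplicities $w_k/3+O(1)$. Therefore $\alpha(X_2)=w_k/4+O(1)$ and $\alpha(X_3)=w_k/3+O(1)$. We obtain
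$$
\dim J_{k,L}=\frac{w_k(\kappa-1)}{12}+o(|A|).
$$
The error terms are uniform in $k$, and $\kappa-1>1$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH2}]
With respect to the Euclidean measure on $L\otimes\RR$, the ball $\{Q\leq t\}$ has volume $(2\pi t)^{l/2}/\Gamma(l/2+1)$. The mean values of $1-|x|^2$ and $(1-|x|)^2$ on the unit ball of $\RR^l$ are $2/(l+2)$ and $2/((l+1)(l+2))$, respectively. Hence
\begin{equation}\label{eq:balls}
\int_{L\otimes\RR}(t-Q)_+=c_l\,t^{1+l/2}, \qquad \int_{L\otimes\RR}\big(\sqrt t-\sqrt Q\big)_+^2=\frac{c_l}{l+1}\,t^{1+l/2}.
\end{equation}
We put $M=L(m)$ and $D=\det M=m^l\det L$.

(1) If $t\leq ms_L/4$, then the ball $\{mQ<t\}$ injects into $\TT_M$. Since $M$ has covolume $\sqrt D$, formula \eqref{eq:balls} for $M$ gives
$$
H_M(t)=\frac{c_l\,t^{1+l/2}}{(l+1)\sqrt D}, \qquad 0\leq t\leq ms_L/4.
$$
Let $B$ be the asserted upper bound, so that $c_lB^{1+l/2}=(l+1)k\sqrt D/12$. The assumption $k\leq\varepsilon_Lm$ is equivalent to $B\leq ms_L/4$. Thus $H_M(B)=k/12$. Since $H_M$ is strictly increasing, \eqref{eq:key} yields $N(k,M)\leq B$.

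(2) Let $N\geq1$. The dual lattice of $M$ is isometric to $L'$ with the form $Q/m$, and $M'/M$ has at most $2^l$ elements with $2\mu=0$. By Lemma \ref{lem:conditions}, the codimension of $J_{k,M}[N]$ is at most
$$
\frac{1}{2m}\sum_{\ell\in L'}\big(Nm-Q(\ell)\big)_++2^{l-1}N.
$$
The lattice $L'$ has covolume $1/\sqrt{\det L}$. As $Nm\to\infty$, the sum is asymptotic to $\sqrt{\det L}$ times the first integral in \eqref{eq:balls} with $t=Nm$. Consequently the codimension is at most
$$
(1+o(1))\frac{c_l}{2}N^{1+l/2}\sqrt D
$$
as $m\to\infty$, uniformly in $N\geq1$. Fix $0<\epsilon<1$. By Lemma \ref{lem:dimension}, for all sufficiently large $m$ and all $k>l/2+2$ we have $J_{k,M}[N]\neq0$ whenever
$$
c_lN^{1+l/2}\leq(1-\epsilon)\frac{k-l/2-1}{12}\sqrt D.
$$
The right-hand side tends to infinity with $m$, so rounding $N$ down to an integer has a negligible effect. This proves (2).
\end{proof}

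\begin{example}\label{ex:sharp}
For $L=A_1$ we have $c_1=4\sqrt2/3$ and $\varepsilon_L=1$, which gives \eqref{eq:classical}. Equivalently, $N=\ord(\phi)$ satisfies $N^3\leq k^2m/64$ for $k\leq m$. We compare this with two families of theta blocks from \cite{GSZ19}. Let $\vartheta(\tau,z)$ be the odd Jacobi theta function and $\eta(\tau)$ the Dedekind eta function.
\begin{enumerate}
\item The form $\vartheta^{8j}\in J_{4j,4j}$ has vanishing order $j$. It gives equality in \eqref{eq:classical} for every $j\geq1$, and hence also in \eqref{eq:key} and in Theorem \ref{MTH1}.
\item Let $n$ be a positive multiple of $12$. By the Macdonald identity for $A_n$, the product
$$
\eta(\tau)^n\prod_{j=1}^n\Big(\frac{\vartheta(\tau,jz)}{\eta(\tau)}\Big)^{n+1-j}
$$
is a holomorphic Jacobi form with $k=n/2$, $N=n(n+2)/24$ and $m=(n+1)^2N$. Here $m/k\to\infty$ and $N^3/(k^2m)\to1/144$ as $n\to\infty$. The corresponding constant in Theorem \ref{MTH2} (2) is $1/256$. So the dimension count gives the right exponent, but not always the right constant.
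\end{enumerate}
\end{example}

\section{A proof of Theorem \ref{MTH3}}\label{sec:uniform}
For an arbitrary lattice the finite group $L'/L$ need not be well distributed in $\TT_L$. We still have to compare the sum in Lemma \ref{lem:conditions} with the integral $I_L$. The valence inequality, applied to a theta function, provides the estimate that we need.

\begin{lemma}\label{lem:moment}
For every even positive definite lattice $L$ of rank $l$ we have $\int_{\TT_L}\delta_{L'}(x)\,dx\leq l/24$.
\end{lemma}
\begin{proof}
The lattice $M=L\oplus L$ has even rank, so its Weil representation is a representation of $\SL_2(\ZZ)$ with finite image. The series $\sum_{v\in M}q^{Q(v)}\zeta^v$ is a Jacobi form of weight $l$ and index $M$ on its kernel. Theorem \ref{th:valence} and Lemma \ref{lem:omega} (2) give $\int_{\TT_M}\delta_{M'}\leq l/12$. The lemma follows because $\delta_{M'}(x_1,x_2)=\delta_{L'}(x_1)+\delta_{L'}(x_2)$.
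\end{proof}

\begin{lemma}\label{lem:average}
For every $N\geq0$ we have
$$
\frac{1}{|A|}\sum_{\mu\in A}\big(N-\delta_L(\mu)\big)_+\leq I_L\Big(N+\frac{l}{24}\Big).
$$
\end{lemma}
\begin{proof}
Let $V$ be the Voronoi cell of $L'$ at the origin. It is symmetric, and by Lemma \ref{lem:moment} the mean value of $Q$ on $V$ is at most $l/24$. For $\mu\in A$ we choose a representative $\ell$ with $Q(\ell)=\delta_L(\mu)$. Then
$$
\delta_L(\ell+y)\leq\delta_L(\mu)+\latt{\ell,y}+Q(y),
$$
so the mean value of $\delta_L$ on $\ell+V$ is at most $\delta_L(\mu)+l/24$. By Jensen's inequality, the mean value of $(N+l/24-\delta_L)_+$ on $\ell+V$ is at least $(N-\delta_L(\mu))_+$. The $|A|$ sets $\ell+V$ tile $\TT_L$, and we conclude by averaging over $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH3}]
For $0\leq\delta\leq t$ we have
$$
\big(\sqrt{2t}-\sqrt\delta\big)^2-(t-\delta)=\big(\sqrt t-\sqrt{2\delta}\big)^2\geq0.
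$$
Hence $H_L(2t)\geq I_L(t)$, and in particular $H_L(2t_L(k))\geq k/12$. We deduce from \eqref{eq:key} that $N(k,L)\leq2t_L(k)$. Since $t_L$ is increasing, this proves both upper bounds.

We now assume that $k>l+27$. Let $N\geq0$ be an integer and $j\in\{k,k-1\}$. In \eqref{eq:dimension} for the weight $j$ we have $\alpha(X_2)\leq w_j/2$ and $\alpha(X_3)\leq2w_j/3$. Moreover, $\{-Q(\mu)\}<1$. Thus Lemma \ref{lem:conditions} gives
$$
\dim J_{j,L}[N]\geq\frac{w_j(j-l/2-14)}{12}-\sum_{\mu\in R_j}\big(N-\delta_L(\mu)\big)_+,
$$
with strict inequality if $R_j$ is nonempty. An orbit $\{\pm\mu\}$ with two elements is represented in both $R_k$ and $R_{k-1}$, and an orbit with one element in exactly one of them. Adding the two inequalities and using Lemma \ref{lem:average}, we obtain
\begin{equation}\label{eq:sum}
\dim J_{k,L}[N]+\dim J_{k-1,L}[N]>|A|\left(\frac{k-l/2-15}{12}-I_L\Big(N+\frac{l}{24}\Big)\right).
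\end{equation}

We take $N=\lfloor t_L(k-l/2-15)-l/24\rfloor$. The function $I_L$ is convex and satisfies $0\leq I_L(t)\leq t$. Therefore $t_L$ is concave, $t_L(0)=0$ and $t_L(k)\geq k/12$. It follows that
$$
N>\Big(1-\frac{l/2+15}{k}\Big)t_L(k)-\frac{l/2+12}{12}\geq\Big(1-\frac{l+27}{k}\Big)t_L(k)>0.
$$
For this $N$ the right-hand side of \eqref{eq:sum} is non-negative. Hence one of the two spaces on the left is nonzero, which proves the lower bound.
\end{proof}

\begin{remark}\label{rem:minima}
Let $\lambda_1\leq\dots\leq\lambda_l$ be the successive minima of $Q$ on $L$. In this remark the implied constants depend only on $l$. By reduction theory, $L$ has a basis in which $Q(x)\asymp\sum_i\lambda_ix_i^2$. Since
$$
\tfrac t2\vol\{\delta_L\leq t/2\}\leq I_L(t)\leq t\vol\{\delta_L\leq t\},
$$
we find that $I_L(t)\asymp t\prod_i\min\big(1,\sqrt{t/\lambda_i}\big)$. Solving $I_L(t)=k/12$ gives
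$$
t_L(k)\asymp\max_{0\leq j\leq l}\big(k^2\lambda_l\lambda_{l-1}\cdots\lambda_{l-j+1}\big)^{\frac{1}{j+2}}.
$$
The term $j=0$ is $k$, as for elliptic modular forms. The term $j=l$ has the size $(k^2\det L)^{1/(l+2)}$, as in Theorem \ref{MTH2}. The other terms can dominate when the successive minima have very different sizes.
\end{remark}

\section{Congruences and a proof of Theorem \ref{MTH4}}\label{sec:Sturm}
In this section we carry the valence inequality over to positive characteristic. We use two known results on elliptic modular forms. Let $\fP$ be a prime ideal of a number field $K'$. We call a form $\fP$-integral if its Fourier coefficients at infinity are $\fP$-integral elements of $K'$.
\begin{enumerate}
\item[(i)] \textit{Sturm's theorem} \cite{Stu87}. If $F$ is a $\fP$-integral modular form of weight $w$ on $\SL_2(\ZZ)$ and $F\not\equiv0\bmod\fP$, then its reduction modulo $\fP$ has order at most $w/12$ in $q$.
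\item[(ii)] \textit{The $q$-expansion principle} \cite[\S1.6]{Kat73}. Let $p\geq3$ be a prime which is not divisible by $\fP$, and suppose that $e(1/p)\in K'$. If $g$ is a $\fP$-integral modular form of weight $w$ on $\Gamma(p)$, then so is $g|_w\gamma$ for every $\gamma\in\SL_2(\ZZ)$.
\end{enumerate}
Applying (ii) after division by a uniformizer at $\fP$, we see that $g\equiv0\bmod\fP$ if and only if $g|_w\gamma\equiv0\bmod\fP$.

Let $\phi$ be as in Theorem \ref{MTH4}. We define $\ord_\p(\phi)$ and $\omega_{\phi,\p}$ like $\ord(\phi)$ and $\omega_\phi$, with the condition $f(n,\ell)\neq0$ replaced by $f(n,\ell)\not\equiv0\bmod\p$.

\begin{theorem}\label{th:mod-p}
Under the assumptions of Theorem \ref{MTH4} we have $\int_{\TT_L}\omega_{\phi,\p}(x)\,dx\leq k/12$.
\end{theorem}
\begin{proof}
The proof of Lemma \ref{lem:omega} uses only the inequality $n\geq Q(\ell)$ and the periodicity of the coefficients, so the lemma holds for $\omega_{\phi,\p}$ and $\ord_\p(\phi)$.

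Let $p\geq3$ be a prime not divisible by $\p$, and let $\fP$ be a prime of $K'=K(e(1/p))$ above $\p$. For $x,y\in X_p$ we put $g_{x,y}=\phi_{x,y}^{2p}$. By Lemma \ref{lem:transformation} and \eqref{eq:restriction}, these are $\fP$-integral modular forms of weight $2pk$ on $\Gamma(p)$, and they are permuted by $\SL_2(\ZZ)$. By (ii), the set
$$
\mathcal B=\{(x,y)\in X_p^2: g_{x,y}\not\equiv0\bmod\fP\}
$$
is stable under $\SL_2(\ZZ)$. Hence $F=\prod_{(x,y)\in\mathcal B}g_{x,y}$ is a $\fP$-integral modular form of weight $2pk|\mathcal B|$ on $\SL_2(\ZZ)$. Its reduction is nonzero, being a product of nonzero power series over a field. The reduction of $g_{x,y}$ has order at least $2p\,\omega_{\phi,\p}(x)$. Since $k\geq0$, we conclude from (i) that
$$
\sum_{(x,y)\in\mathcal B}\omega_{\phi,\p}(x)\leq\frac{kp^{2l}}{12}.
$$

The $p$-th roots of unity remain distinct modulo $\fP$. So the proof of Lemma \ref{lem:nonzero} applies over the residue field of $\fP$, with a constant $C$ which depends only on $\phi$ and $\p$. Each $x\in X_p$ therefore occurs in at least $p^l-Cp^{l-1}$ pairs in $\mathcal B$. We divide by $p^{2l}$ and let $p\to\infty$.
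\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH4}]
Theorem \ref{th:mod-p} and Lemma \ref{lem:omega} (3) for $\omega_{\phi,\p}$ give $H_L(\ord_\p(\phi))\leq k/12$. This is \eqref{eq:key} with $\ord_\p$ in place of $\ord$. The upper bounds in Theorems \ref{MTH2} and \ref{MTH3} were derived from \eqref{eq:key} alone, so they hold for $\ord_\p(\phi)$ as well.
\end{proof}

\end{document}
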